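# Testing a Berkson regression model at the optimal rate $n^{-1/4}$, without smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing lack-of-fit tests under Berkson measurement error examine $E[Y\mid Z]$. For Gaussian measurement error, this limits them to logarithmic separation rates for the regression function. We construct a bandwidth-free minimum distance test that detects departures of $L^2$ size $Cn^{-1/4}$, uniformly, in every dimension, and without smoothness of the departure or of the design density. The result covers Gaussian, Laplace-type and bounded measurement errors, each with a class of standard models. It requires either that the noise variance be known, or that the model be correct on some ball unknown to the test. We prove that the rate is minimax optimal and that this requirement cannot be dropped.

## 1. The problem and previous results

We observe $n$ independent copies of $(Z,Y)$, where
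$$Y=\mu(X)+\varepsilon,\qquad X=Z+\eta\in\mathbb R^d .$$
As in Koul and Song [11], the variables $Z,\eta,\varepsilon$ are independent and $\eta$ has a known density $f$. The noise satisfies $E\varepsilon=0$, $\sigma^2=E\varepsilon^2>0$ and $E\varepsilon^4<\infty$. The null hypothesis is $\mu\in\{m_\theta:\theta\in\Theta\}$. Write $Tv(z)=Ev(z+\eta)$, so that $E[Y\mid Z]=T\mu(Z)$.

**Tests for the Berkson model.** Koul and Song [11, Theorems 4.2, 5.1, 5.3] construct a test with bandwidth $h\to0$ and asymptotic size $\alpha$. It is consistent against each fixed $\mu$ for which $T\mu$ is separated from $\{Tm_\theta\}$. It has nontrivial power against $m_{\theta_0}+(nh^{d/2})^{-1/2}r$, for a fixed smooth direction $r$ orthogonal to the model. Empirical-process tests [10, 12] treat fixed directions on the scale $n^{-1/2}$, and [6] replaces knowledge of $f$ by validation data. These power results are not uniform over departures.

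**Uniform results.** The best uniform results I know come from treating $E[Y\mid Z]=T\mu(Z)$ as an inverse problem. For departures of smoothness $p$, the minimax $L^2$ separation rates are
$$n^{-2p/(4(p+a)+d)}\qquad\text{and}\qquad(\log n)^{-p/a}\tag{1}$$
for mildly and severely ill-posed operators of order $a$, respectively. See Ingster, Sapatinas and Suslina [8] for sequence models, and Breunig and Chen [3] for conditional moment models with composite nulls. Gaussian error gives a severely ill-posed operator. Both rates degenerate as $p\to0$.

We show that the Berkson model admits tests that beat (1). The reason is that $T$ smooths away an oscillating departure, but does not smooth away its square.

**Ideas used from elsewhere.** Wang [15] used the first two conditional moments for parametric estimation in Berkson models. Our statistic is of the integrated conditional moment type of Bierens [2], and its weights are a form of kernel mean matching [7]. Choosing a weight to cancel the denominator of a model appears in Butucea and Taupin [4]. Without measurement error and with known variance, the rate $n^{-1/4}$ is classical [1]. The main new step is the stability inequality in Proposition 5.

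## 2. The test and the results

Fix a nonempty bounded open set $U\subset\mathbb R^d$ and put $\nu(x)=\int_Uf(x-z)\,dz$. This function is continuous and integrable. Let $\|\cdot\|_q$ be the norm of $L^q(\nu)$. Throughout we assume:

* **(A1)** On $U$, $Z$ has a density $f_Z$ bounded away from $0$ and $\infty$.
* **(A2)** $J:=\int_U\int f(x-z)^2/\nu(x)\,dx\,dz<\infty$, with $0/0=0$.
* **(A3)** $\Theta$ is a compact Euclidean set, and $\theta\mapsto m_\theta$ is continuous into $L^4(\nu)$.

Since $J\le\int\sup_{z\in U}f(x-z)\,dx$, condition (A2) holds whenever $f(x)\le C(1+|x|)^{-d-\epsilon}$ for some $\epsilon>0$.

### The statistic

For almost every $z\in U$, the function $\kappa_z=f(\cdot-z)/\nu$ lies in $L^2(\nu)$ and $Tv(z)=\langle\kappa_z,v\rangle$. Moreover $J=\int_U\|\kappa_z\|_2^2\,dz$.

Let $\pi$ be the Cauchy distribution, with density proportional to $(1+|t|^2)^{-(d+1)/2}$. Regard $\mathbb H=L^2(\pi;\mathbb C)$ as a real Hilbert space and set $\Phi_z(t)=e^{it\cdot z}$. Then $\langle\Phi_z,\Phi_{z'}\rangle=e^{-|z-z'|}$. Define Hilbert–Schmidt operators from $L^2(\nu)$ to $\mathbb H$ by
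$$\mathcal Av=\int_U\Phi_z\,Tv(z)\,dz,\qquad \mathcal A_\omega v=\sum_i\omega_i\Phi_{Z_i}Tv(Z_i),$$
and write $[v]=\|\mathcal Av\|$. By Fourier uniqueness, $[v]=0$ exactly when $Tv=0$ almost everywhere on $U$. In particular $[1]>0$.

Choose weights $\omega_i\ge0$, with $\omega_i=0$ when $Z_i\notin U$, to minimize
$$n\|\mathcal A_\omega-\mathcal A\|_{\rm HS}^2+(n\max_i\omega_i)^2 .$$
Take the minimizer of least Euclidean norm, and call the minimum $B_n$. This convex problem involves only the $Z_i$. The candidate weights $1_U(Z_i)/(nf_Z(Z_i))$ make $\mathcal A_\omega$ an unbiased sample mean, so
$$EB_n\le J/\inf_Uf_Z+1/(\inf_Uf_Z)^2.\tag{2}$$

For a candidate noise variance $s$ and for $Z_i\in U$, put
$$e_i(\theta,s)=\big(Y_i-Tm_\theta(Z_i),\ \ Y_i^2-T(m_\theta^2)(Z_i)-s\big)\in\mathbb R^2 .$$
The statistic is
$$R_n=\inf_{\theta\in\Theta,\ s\in S}\ \frac{\sum_{i,j}\omega_i\omega_j\,e^{-|Z_i-Z_j|}\,e_i(\theta,s)\cdot e_j(\theta,s)}{\sum_i\omega_i^2\,|e_i(\theta,s)|^2}.\tag{3}$$
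Here $S=[0,\infty)$ if the variance is unknown, and $S=\{\sigma^2\}$ if it is known. For $0<\alpha\le0.2$, **reject when $R_n>z_{\alpha/2}^2$**, where $z_{\alpha/2}$ is the upper $\alpha/2$ normal quantile.

### The alternatives

Fix a compact set $I$, an open ball $A$ and a constant $L$. The test uses none of them. Lack of fit is measured on $\mu$ itself:
$$\operatorname{dist}(\mu)^2=\inf_\theta\int_I(\mu-m_\theta)^2\,dx .$$
Call an alternative **admissible** if $\|\mu\|_4\le L$, $E\varepsilon^4\le L$, and
$$\mu=m_\tau\ \text{ almost everywhere on }A,\quad\text{for some }\tau\in\Theta.\tag{4}$$
When the variance is known we take $A=\emptyset$, so that (4) is void. Condition (4) holds, for example, for all departures supported in a fixed compact set, with $A$ outside that set.

The first theorem covers general models and error densities.

**Theorem 1.**

(a) The test has asymptotic level at most $\alpha$. This is uniform over $\theta$ and over any family of noise laws with $\sigma^2$ bounded away from zero and $\varepsilon^4$ uniformly integrable.

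(b) The test is consistent against each $\mu\in L^4(\nu)$ such that $T\mu\ne Tm_\theta$ in $L^2(U)$ for all $\theta$.

(c) Suppose $\theta\mapsto Tm_\theta\in L^2(U)$ is injective, and is differentiable at an interior point $\theta_0$. Let $r\in L^4(\nu)$ be such that $Tr$ and the partial derivatives at $\theta_0$ are linearly independent. Then the power against $m_{\theta_0}+\gamma_nr$ tends to one whenever $\gamma_n\to0$ and $\sqrt n\gamma_n\to\infty$.

(d) Suppose that $\nu>0$ on $I\cup\bar A$, and that $[v]=0$ implies $v=0$ almost everywhere on $I\cup A$. Then, for every $\varrho>0$, the power tends to one uniformly over admissible alternatives with $\operatorname{dist}(\mu)\ge\varrho$.

Part (c) gives limiting power one on the local scale of [11]. Part (d) applies to every model satisfying (A3) when the error is Gaussian.

The main theorem gives the rate in three cases.

**Case 1: Gaussian error.** Here $\eta\sim N(0,\Sigma)$ with $\Sigma$ positive definite, and $I$ and $A$ are arbitrary. The model is $m_\theta=F_\theta/G_\theta$, where $G_\theta$ has no real zeros. Both $F_\theta$ and $G_\theta$ have the form
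$$\sum_{j=1}^Nq_{j,\theta}(x)\,e^{\zeta_j(\theta)\cdot x},$$
with a common list of exponents $\zeta_j(\theta)\in\mathbb R^d$ and with polynomials $q_{j,\theta}$ of bounded degree. Coefficients and exponents are continuous in $\theta$. Finally, for some $z_0$, all points $z_0+\Sigma(\zeta_j(\theta)+\zeta_l(\theta))$ lie in $U$.

For polynomial models the last condition is automatic. Case 1 also covers exponential and logistic models whose exponents satisfy it. It includes both models simulated in [11], the nonlinear one for $|\theta_2|<50$.

**Case 2: Laplace-type error.** Here $\mathcal Lf=\delta_0$ for a differential operator $\mathcal L$ with constant coefficients, and $I\cup\bar A\subset U$. Each $m_\theta$ is smooth on $U$, with each derivative locally bounded uniformly in $\theta$. Examples are errors with independent Laplace or integer-shape gamma coordinates.

**Case 3: bounded error.** Here $|\eta|\le b$, and each $m_\theta$ is a polynomial of degree at most $\ell$. The set $U$ contains the closed $(2\ell+1)b$-neighbourhood of $I\cup\bar A$. If the variance is unknown, $A$ has radius greater than $(\ell+1)b$. The characteristic function of $\eta$ may have zeros.

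**Theorem 2 (main result).** In Cases 1–3, for every $\beta\in(0,1)$ there is a constant $C$ such that, for all $n\ge1$, all $\lambda\ge1$ and all admissible alternatives,
$$\operatorname{dist}(\mu)\ge C(\lambda/n)^{1/4}\quad\Longrightarrow\quad P(R_n>\lambda)\ge1-\beta .$$

For the lower bounds, fix $m=m_{\theta_0}$, and let $P_\mu$ be the law of $(Z,Y)$ when $\varepsilon\sim N(0,1)$. Assume that $I$ contains a ball disjoint from $A$, that $\nu>0$ on $I$, and that $L\ge3+\|m\|_4+|U|^{1/4}$. Let $p\ge1$ be any integer.

**Theorem 3 (sharpness).** The following hold, with distance bounds valid for some $c>0$ and all large $n$.

(a) For each $\epsilon>0$ there are admissible $\mu_n$ with $\operatorname{dist}(\mu_n)\ge cn^{-1/4}$ and $\mathrm{TV}(P_{\mu_n}^n,P_m^n)\le\epsilon$. In Case 1 one can also have $\|\mu_n-m\|_{C^p}\le1$.

(b) There are a fixed law $P_*$ with $E_*[Y\mid Z]=Tm(Z)$, and admissible $\mu_n$ with $\operatorname{dist}(\mu_n)\ge c$, such that $\mathrm{TV}(P_{\mu_n}^n,P_*^n)\to0$.

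(c) In Case 1 there are laws $P_{*n}$ with conditional mean $Tm$, and admissible $\mu_n$, such that
$$\|\mu_n-m\|_{C^p}\le1,\qquad\operatorname{dist}(\mu_n)\ge c(\log n)^{-2p},\qquad \mathrm{TV}(P_{\mu_n}^n,P_{*n}^n)\to0 .$$

(d) If (4) is dropped, then (b) holds with $P_*$ a null Berkson law having a different noise distribution.

By (a), the rate $n^{-1/4}$ is minimax optimal over the admissible class. In Case 1 it is also the exact minimax rate when the departures are restricted to a $C^p$ ball, for every finite $p$.

The laws in (b) and (c) add a term bounded by $2$ to the null response. A test that keeps its level uniformly over such conditional-mean nulls therefore has at best a logarithmic rate in Case 1, even under (4). The statistic of [11] is that of Koul and Ni [9] applied to $(Z,Y)$, and their null theory allows the heteroscedasticity present under $P_*$. By (b), its worst-case limiting power is at most $\alpha$ even at a *fixed* distance from the model.

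By (d), if the noise law is unknown and (4) is dropped, no test is uniformly consistent.

**Keeping exact size.** Our test may be conservative. Following the power enhancement idea of [5], one can instead reject when either the test of [11] rejects or $R_n>\lambda_n$, where $\lambda_n\to\infty$ arbitrarily slowly. Theorem 1(a) gives $R_n=O_P(1)$ under the null. Hence, under both sets of assumptions, this test has asymptotic size exactly $\alpha$, rejects whenever theirs does, and has rate $(\lambda_n/n)^{1/4}$.

**Scope.** Unlike [11], Theorems 1(a) and 2 need no smoothness of $f_Z$, no identifiability of $\theta$ and no differentiability in $\theta$. They do need (A2) and the moment condition in (A3). For mildly ill-posed errors, $n^{-1/4}$ improves on (1) when $p<a+d/4$; no improvement is claimed there for larger $p$.

Below, $c$ and $C$ are positive constants that may change from line to line.

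## 3. Sampling bounds

Define
$$D(\theta,s)^2=[\mu-m_\theta]^2+[\mu^2-m_\theta^2+\sigma^2-s]^2,\qquad \Delta=\inf_{\theta\in\Theta,\ s\in S}D(\theta,s).$$
Denote the numerator and denominator in (3) by $M_n$ and $V_n$. Then $M_n=\|\sum_i\omega_i\Phi_{Z_i}\otimes e_i\|^2$, with the norm taken in $\mathbb H^2$. Put
$$\xi_i=1_U(Z_i)\big(Y_i-T\mu(Z_i),\ Y_i^2-T(\mu^2)(Z_i)-\sigma^2\big),\qquad N_n=\sqrt n\sum_i\omega_i\Phi_{Z_i}\otimes\xi_i .$$
Given the design, the $\xi_i$ are independent and centred.

**Proposition 4.** For every $L$ and $\beta\in(0,1)$ there is $c>0$ such that, for all $n$,
$$P\big(\sqrt{R_n}\ge c\sqrt n\,\Delta-1/c\big)\ge1-\beta$$
whenever $\|\mu\|_4\le L$ and $E\varepsilon^4\le L$.

*Proof.* By (A1) and (A2), both $E|\xi_1|^2$ and $E[1_U(Z)\|\kappa_Z\|_2^2]$ are at most $C$. Conditioning on the design gives
$$E\big[\|N_n\|^21\{B_n\le K\}\big]\le K\,E|\xi_1|^2 .$$
By (2) and Markov's inequality, with probability at least $1-\beta$ the four quantities
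$$B_n,\qquad\|N_n\|,\qquad\frac1n\sum_i|\xi_i|^2,\qquad\frac1n\sum_i1_U(Z_i)\|\kappa_{Z_i}\|_2^2$$
are all at most $C$. We work on this event.

Let $v=(\mu-m_\theta,\ \mu^2-m_\theta^2+\sigma^2-s)$. Then $\|v\|_2\le C(1+s)$, and $e_i=\xi_i+Tv(Z_i)$ for $Z_i\in U$. Simultaneously for all $\theta$ and $s$,
$$\sqrt{M_n}\ge\|\mathcal Av\|-\|(\mathcal A_\omega-\mathcal A)v\|-\frac{\|N_n\|}{\sqrt n}\ge D-\frac{C(1+s)}{\sqrt n},$$
$$V_n\le\frac{2B_n}{n^2}\sum_{i:Z_i\in U}\big(|\xi_i|^2+\|\kappa_{Z_i}\|_2^2\|v\|_2^2\big)\le\frac{C(1+s)^2}{n}.$$
Thus $\sqrt{M_n/V_n}\ge c\sqrt n\,D/(1+s)-C$. This remains true when $V_n=0$, since then $M_n=0$.

Finally, $D\ge s[1]-C$, so $1+s\le C(1+D)$. Also $\Delta\le D(\theta,\sigma^2)\le C$. Hence $D/(1+s)\ge c\Delta/(1+\Delta)\ge c\Delta$. ∎

*Proof of Theorem 1(a).* Consider any sequence of null laws in the stated family. The set $\{m_\theta^4\}$ is compact in $L^1(\nu)$, so the variables $1_U(Z)Y^4$ are uniformly integrable. Hence so are the variables $|\xi_1|^2$. Evaluating (3) at the true parameters gives
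$$R_n\le\|N_n\|^2/\hat v_n,\qquad \hat v_n=n\sum_i\omega_i^2|\xi_i|^2 .$$
Let $v_n$ be the common conditional mean of $\|N_n\|^2$ and $\hat v_n$ given the design.

On $\{B_n\le K\}$ the multipliers $(n\omega_i)^2$ are at most $K$. Truncation of $|\xi_i|^2$, conditional Chebyshev and (2) therefore give $\hat v_n-v_n=o_P(1)$ and $v_n=O_P(1)$. Since $\operatorname{Var}(Y\mid Z)\ge\sigma^2$,
$$v_n\ge\sigma^2\Big(\sum_i\omega_i\Big)^2\ge\sigma^2\|\mathcal A_\omega1\|^2=\sigma^2[1]^2+o_P(1).$$

Let $\Gamma_n$ be conditionally centred Gaussian, with the conditional covariance of $N_n$. We claim that the bounded-Lipschitz distance between their conditional laws tends to zero in probability.

The set $\{\Phi_z:z\in\bar U\}$ is compact, so some finite-rank orthogonal projection approximates all its elements to within $\epsilon$. Applying this projection changes each of $N_n$ and $\Gamma_n$ by at most $\epsilon^2v_n$ in conditional mean square. On $\{B_n\le K\}$, the conditional Lindeberg sum at level $\delta$ has expectation at most
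$$K\,E\big[|\xi_1|^21\{|\xi_1|>\delta\sqrt{n/K}\}\big]\to0 .$$
The finite-dimensional Lindeberg theorem applies to the projections. Letting $\epsilon\to0$ and $K\to\infty$ proves the claim.

Székely and Bakirov [13] proved that every nonnegative quadratic form $Q$ in centred Gaussian variables with $EQ=1$ satisfies $P(Q>x)\le P(\chi_1^2>x)$ for $x\ge1.54$. By finite-rank approximation this applies conditionally to $\|\Gamma_n\|^2/v_n$. Since $z_{\alpha/2}^2>1.64$, for all small $\epsilon>0$ we obtain
$$\limsup_nP(R_n>z_{\alpha/2}^2)\le P(\chi_1^2>z_{\alpha/2}^2-\epsilon).$$
Let $\epsilon\to0$. ∎

## 4. The stability inequality

**Proposition 5.** In Cases 1–3, all admissible alternatives satisfy
$$\operatorname{dist}(\mu)^2\le C\Delta .$$

Theorem 2 follows at once. By Propositions 4 and 5, with probability at least $1-\beta$ we have $\sqrt{R_n}\ge c\sqrt n\operatorname{dist}(\mu)^2-C$. This exceeds $\sqrt\lambda$ when the constant in Theorem 2 is large enough.

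To prove the proposition, fix $\theta$ and $s$, and write
$$u=\mu-m_\theta,\qquad w=\sigma^2-s,\qquad D=D(\theta,s).$$
We show that $\int_Iu^2\le CD$, with $C$ independent of $\theta$, $s$ and the alternative. If the variance is known, then $w=0$.

### 4.1 An energy identity

Call a family of functions **controlled** if each member has the form $W=\varphi*f$ with $\varphi\in C_c^\infty(U)$, and these $\varphi$ are bounded in the Sobolev space $H^{(d+1)/2}(\mathbb R^d)$. Sobolev embedding then gives $|W|\le C\nu$. By Fubini, Parseval and Cauchy–Schwarz, every $v\in L^2(\nu)$ satisfies
$$\Big|\int Wv\Big|=\Big|\int_U\varphi\,Tv\Big|\le C[v].\tag{5}$$

Now $u^2+w=(\mu^2-m_\theta^2+w)-2m_\theta u$. Hence, **if $W$ and $Wm_\theta$ both range over controlled families**,
$$\Big|\int Wu\Big|\le CD,\qquad\Big|\int W(u^2+w)\Big|\le CD.\tag{6}$$

### 4.2 Cases 2 and 3

We construct $W_1\ge1_I$ and, if the variance is unknown, a function $W_2\ge0$ supported in $A$ with $\int W_2=\int W_1$. We do this so that all the functions $W_j$ and $W_jm_\theta$ form a controlled family.

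This suffices. If the variance is known, apply (6) to $W_1$. Otherwise apply it to $W_1-W_2$, which eliminates $w$, and then use (4) and (5):
$$\int_Iu^2\le\int W_1u^2\le CD+\int W_2u^2=CD+\int W_2(m_\tau-m_\theta)\,u\le CD .$$

In Case 2, every $W\in C_c^\infty(U)$ equals $(\mathcal LW)*f$. We can therefore take $W_1$ and $W_2$ to be smooth bump functions in $U$.

In Case 3, take $W_j=\varphi_j*f^{*(\ell+1)}$ with smooth $\varphi_j\ge0$. Let $\varphi_1$ equal one on the $(\ell+1)b$-neighbourhood of $I$ and vanish outside a slightly larger neighbourhood. Let $\varphi_2$ have the same integral and be supported very near the centre of $A$. Then $W_1=1$ on $I$, and $W_2$ is supported in $A$.

For a multi-index $k$ with $|k|\le\ell$, the multinomial theorem writes $x^kW_j$ as a linear combination of terms
$$(x^{k'}\varphi_j)*(x^{k_0}f)*\cdots*(x^{k_\ell}f),\qquad k'+k_0+\dots+k_\ell=k .$$
There are $\ell+1$ indices $k_0,\dots,k_\ell$, so at least one is zero, and the corresponding factor is $f$. The convolution of the other factors is smooth and supported within distance $\ell b$ of $\operatorname{supp}\varphi_j$, hence inside $U$. The finitely many functions $x^kW_j$ are therefore controlled. By (A3) the coefficients of $m_\theta$ are bounded, which completes the construction.

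### 4.3 Case 1

For Gaussian $f$, controlled functions are analytic, so no weight like $W_2$ exists. We argue differently. A departure that violates the inequality must spread its energy evenly over space while oscillating, and (4) rules this out.

**Step 1: controlled weights.** Integration by parts and completion of the square give, for $\varphi\in C_c^\infty(\mathbb R^d)$,
$$x\,(\varphi*f)=(z\varphi-\Sigma\nabla\varphi)*f,\qquad e^{\zeta\cdot x}(\varphi*f)=\big(e^{\zeta\cdot z-\zeta^\top\Sigma\zeta/2}\varphi(z-\Sigma\zeta)\big)*f.\tag{7}$$
Choose a nonzero smooth $\varphi_0\ge0$ supported close to $z_0$. By compactness we can arrange that all translates of its support by $\Sigma(\zeta_j(\theta)+\zeta_l(\theta))$ lie in $U$. Set
$$W_\theta=G_\theta^2\,(\varphi_0*f),\qquad\text{so that}\qquad W_\theta m_\theta=F_\theta G_\theta\,(\varphi_0*f).$$
By (7), for each fixed polynomial $q$, the family $\{qW_\theta,\ qW_\theta m_\theta:\theta\in\Theta\}$ is controlled.

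The function $W_\theta(x)$ is positive, jointly continuous in $(\theta,x)$, and at most $Ce^{-c|x|^2}$. It is bounded away from zero on $\Theta\times I$, so it is enough to prove
$$\int W_\theta u^2\le CD.\tag{8}$$
If $w=0$, this is (6).

Suppose that the variance is unknown and that (8) fails for every $C$. Then there are admissible alternatives and parameters, indexed by $j$, with
$$t_j^2:=\int W_{\theta_j}u_j^2>0,\qquad D_j/t_j^2\to0 .$$
Since $W_\theta\le C\nu$, the $t_j$ are bounded. Thus $D_j/t_j\to0$ as well. Pass to a subsequence along which $\theta_j\to\theta_*$ and the parameters $\tau_j$ from (4) converge. Write $W_j=W_{\theta_j}$ and $W_*=W_{\theta_*}$, and fix an open cube $A'\subset A$.

We use two standard facts. A finite measure with Gaussian tails is determined by its moments, and polynomials are dense in its $L^2$ space.

**Step 2: a fixed share of the energy lies in $A'$.** By (6), for every polynomial $q$,
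$$\int q\,\frac{W_ju_j^2}{t_j^2}+\frac{w_j}{t_j^2}\int qW_j\to0 .$$
Dominated convergence gives $\int qW_j\to\int qW_*$. Taking $q=1$ shows that $w_j/t_j^2\to-1/\int W_*$.

Put $g_j=W_j^{1/2}u_j/t_j$, a unit vector in $L^2(\mathbb R^d)$. All moments of the probability densities $g_j^2$ thus converge to those of $W_*/\int W_*$. The method of moments and the portmanteau theorem give
$$\liminf_j\int_{A'}g_j^2\ \ge\ \frac{\int_{A'}W_*}{\int W_*}>0.\tag{9}$$

**Step 3: $g_j$ tends weakly to zero.** By the first bound in (6), for every polynomial $q$,
$$\int g_j\,qW_j^{1/2}=O(D_j/t_j)\to0 .$$
Moreover $qW_j^{1/2}\to qW_*^{1/2}$ in $L^2(\mathbb R^d)$. The functions $qW_*^{1/2}$ are dense in $L^2(\mathbb R^d)$, because $W_*>0$ everywhere. Hence $g_j\rightharpoonup0$.

**Step 4: $g_j$ is precompact in $L^2(A')$.** By (4), on $A'$ we have
$$g_j=\frac{W_j^{1/2}}{G_{\tau_j}G_{\theta_j}}\,h_j,\qquad h_j=\frac{F_{\tau_j}G_{\theta_j}-F_{\theta_j}G_{\tau_j}}{t_j}.$$
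The factor multiplying $h_j$ converges uniformly on $\overline{A'}$ to a continuous function without zeros. So $(h_j)$ is bounded in $L^2(A')$.

Each $h_j$ is a sum of boundedly many terms, each a polynomial of bounded degree times an exponential with bounded exponent. As a function of any one coordinate, $h_j$ therefore solves a monic homogeneous linear differential equation of fixed order with bounded constant coefficients.

Solutions $y$ of such equations on a fixed interval satisfy $\|y'\|_{L^2}\le C\|y\|_{L^2}$. Indeed, the ratio of these norms is a continuous function of the coefficients and of the normalized initial data, and these range over a compact set. Integrating over the remaining coordinates gives
$$\|\nabla h_j\|_{L^2(A')}\le C\|h_j\|_{L^2(A')}.$$
By Rellich's theorem, $(h_j)$ is precompact in $L^2(A')$, and hence so is $(g_j)$.

Steps 3 and 4 force $g_j\to0$ strongly in $L^2(A')$. This contradicts (9), and proves (8), Proposition 5 and Theorem 2. ∎

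## 5. Proof of Theorem 1(b)–(d)

By Proposition 4, it suffices in each part to bound $\Delta$ from below.

**(b)** The function $\theta\mapsto[\mu-m_\theta]$ is continuous and positive on a compact set. Hence $\Delta>0$.

**(c)** The operator $\mathcal Kg=\int_U\Phi_zg(z)\,dz$ is bounded and injective on $L^2(U)$. Write $H_\theta=Tm_\theta$. If $\Delta=o(\gamma_n)$ along a subsequence, then there are $\theta_n$ with
$$\|\mathcal K(H_{\theta_n}-H_{\theta_0}-\gamma_nTr)\|=o(\gamma_n).$$
Compactness and injectivity give $\theta_n\to\theta_0$. Differentiability then gives
$$\big\|\mathcal K\big(\dot H_{\theta_0}\cdot(\theta_n-\theta_0)-\gamma_nTr\big)\big\|=o(\gamma_n+|\theta_n-\theta_0|),$$
contradicting linear independence. So $\Delta\ge c\gamma_n$ for large $n$.

**(d)** Suppose there are admissible $\mu_j$ with $\operatorname{dist}(\mu_j)\ge\varrho$, and parameters $(\theta_j,s_j)$ with $D_j\to0$. The numbers $w_j=\sigma_j^2-s_j$ are bounded, because $D_j\ge|w_j|[1]-C$. Along a subsequence, $\theta_j\to\theta$, $\tau_j\to\tau$ and $w_j\to w$, while $\mu_j\rightharpoonup g_1$ and $\mu_j^2\rightharpoonup g_2$ in $L^2(\nu)$. Then
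$$[g_1-m_\theta]=0=[g_2-m_\theta^2+w].$$
So $g_1=m_\theta$ and $g_2=m_\theta^2-w$ on $I\cup A$.

If the variance is known, $w=0$. Otherwise (4) gives $g_2=m_\tau^2=g_1^2$ on $A$, and again $w=0$. Since $\nu$ is bounded away from zero on $I$,
$$\int_I(\mu_j-m_\theta)^2\to\int_I(g_2-2g_1m_\theta+m_\theta^2)=0 .$$
This is a contradiction, so $\Delta$ is bounded away from zero on the class. ∎

For Gaussian error the hypothesis of (d) always holds. Indeed, take a nonzero $\varphi\ge0$ in $C_c^\infty(U)$. If $[v]=0$, then (5) and (7) show that $v$ is orthogonal to all polynomials in $L^2(\varphi*f)$, so $v=0$.

## 6. Proof of Theorem 3

Let $\psi$ be a product of rescaled copies of the bump $e^{-1/(1-t^2)}1_{|t|<1}$, supported in a ball in $I\setminus A$. Then $0\le\psi\le1$, and $\psi$ has the standard Fourier decay $|\hat\psi(t)|\le Ce^{-c|t|^{1/2}}$. Put
$$\psi_k(x)=\psi(x)\cos(kx_1),\qquad\mu_{a,k}=m+a\psi_k,\qquad0<a\le1 .$$
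These alternatives are admissible, and $\|a\psi_k\|_{C^p}\le Cak^p$ for $k\ge1$.

Let $b_k=\sup_\theta|\int_I(m-m_\theta)\psi_k|$. The model is compact in $L^2(I)$, so $b_k\to0$ by the Riemann–Lebesgue lemma. In Case 1, integration by parts gives $b_k=O(k^{-N})$ for every $N$. Since $\int_I\psi_k^2\to\frac12\int_I\psi^2$, for large $k$ we have
$$\operatorname{dist}(\mu_{a,k})^2\ge ca^2-2ab_k.\tag{10}$$

**(a)** Write $\delta=a\psi_k(X)$. Under $P_m$, the likelihood ratio of $P_{\mu_{a,k}}$ is $E[e^{\delta\varepsilon-\delta^2/2}\mid Z,Y]$. Also
$$E\big(e^{\delta\varepsilon-\delta^2/2}-1-\delta\varepsilon\big)^2=E\big(e^{\delta^2}-1-\delta^2\big)\le a^4 .$$
By Jensen's inequality,
$$\chi^2(P_{\mu_{a,k}},P_m)\le2a^2ES_k^2+2a^4,\qquad S_k=E[\psi_k(X)\varepsilon\mid Z,Y].\tag{11}$$
With $g$ the standard normal density,
$$S_k(z,y)=\frac{\int\cos(kx_1)\,\psi(x)\,(y-m(x))\,g(y-m(x))\,f(x-z)\,dx}{\int g(y-m(x))\,f(x-z)\,dx}.$$
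This tends to zero pointwise by Riemann–Lebesgue. It is dominated by $E[|\varepsilon|\mid Z,Y]\in L^2$, so $ES_k^2\to0$.

Take $a=c_0n^{-1/4}$, and take $k=k_n\to\infty$ so large that $ES_k^2\le a^2$ and $b_k=o(a)$. Then (10) gives the required distance. By (11), the $n$-sample $\chi^2$ divergence is at most $e^{4c_0^4}-1$. For small $c_0$ the total variation distance is therefore at most $\epsilon$.

In Case 1, integrate the numerator of $S_k$ by parts $N$ times in $x_1$. This gives
$$|S_k|\le C_Nk^{-N}E\big[(1+|\varepsilon|)^{N+1}(1+|\eta|)^N\mid Z,Y\big],$$
so $ES_k^2=O(k^{-2N})$ for every $N$. We may thus choose $k=n^{1/(8p)}$, and then $\|a\psi_k\|_{C^p}=O(n^{-1/8})$.

**(b)** Let $V$ be uniform on $[0,2\pi]$ and independent of everything else. Let $P_*$ be the law of
$$\big(Z,\ m(X)+\psi(X)\cos V+\varepsilon\big).$$
Its conditional mean is $Tm(Z)$. Its conditional variance exceeds that under $P_m$ by the bounded continuous function $T(\psi^2)/2$.

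Under $\mu_{1,k}$, the conditional density of $Y$ given $Z=z$ is
$$\int g\big(y-m(x)-\psi(x)\cos kx_1\big)f(x-z)\,dx .$$
Expand $g$ in powers of $\psi(x)\cos kx_1$. The series converges uniformly, because $\|g^{(j)}\|_\infty\le C\sqrt{j!}$. By Riemann–Lebesgue, $\cos^j(kx_1)$ converges weak-$*$ in $L^\infty$ to $E\cos^jV$. The conditional densities therefore converge pointwise to those of $P_*$, and Scheffé's lemma gives $\mathrm{TV}(P_{\mu_{1,k}},P_*)\to0$. Choose $k_n\to\infty$ so that this distance is at most $n^{-2}$, and apply (10).

**(c)** In the Fourier integral for $T\psi_k$, split the domain at $|t|=k/2$. Use the decay of $\hat\psi$ on the inner part and Gaussian decay on the outer part. This gives $\|T\psi_k\|_\infty\le Ce^{-c\sqrt k}$.

Take $k=C_0(\log n)^2$, with $C_0$ so large that $\|T\psi_k\|_\infty=O(1/n)$. Take $a=c_0k^{-p}$ with $c_0$ small, and let $\mu_n=\mu_{a,k}$. The $C^p$ bound holds, and (10) gives the distance bound.

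Let $P_{*n}$ be the law of $(Z,\ Y-aT\psi_k(Z))$ under $P_{\mu_n}$. It has conditional mean $Tm$. Given $(Z,X)$, the two responses are unit-variance Gaussians whose means differ by $O(1/n)$. By data processing, the $n$-sample Kullback–Leibler divergence is $O(1/n)$. Pinsker's inequality [14, Section 2.4] completes the proof.

**(d)** Repeat the proof of (b) with $\psi\equiv1$; inequality (10) remains valid. Now $P_*$ is the null Berkson law with regression function $m$ and independent noise $\varepsilon+\cos V$. ∎
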